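\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MTone}{Main Theorem 1}
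\newtheorem*{MTtwoA}{Main Theorem 2A}
\newtheorem*{MTtwoB}{Main Theorem 2B}
\newtheorem*{MTthree}{Main Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Curvature-adapted hypersurfaces and horizontal submanifolds]{Curvature-adapted hypersurfaces of quaternionic hyperbolic space and horizontal submanifolds at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the curvature-adapted hypersurfaces of the quaternionic hyperbolic space $\HH H^n$ and of the Cayley hyperbolic plane, with no assumption on the principal curvatures. Apart from the classical tubes, they are the hypersurfaces whose Gauss map is tangent to the horizontal distribution of the sphere at infinity. Conversely, every horizontal submanifold of that sphere, together with an arbitrary function on it, yields such a hypersurface. We obtain complete examples with non-constant principal curvatures, which settles the problem left open by Berndt's classification of 1991. The same construction shows that the exceptional case in a theorem of Berndt and Suh on $SU(2,m)/S(U(2)U(m))$ occurs for every $m\geq3$.
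\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface $M$ with unit normal $\xi$ in a Riemannian manifold $\tilde M$ carries two natural self-adjoint operators: the shape operator $A$ and the normal Jacobi operator $\tilde R(\cdot,\xi)\xi$. If they commute at every point, $M$ is called \textit{curvature-adapted} \cite{DAtri,BV}. The condition is void in a real space form. In a non-flat complex space form it defines the Hopf hypersurfaces, for which we refer to the book \cite{CR}. In a non-flat quaternionic space form, with quaternionic structure $\mathfrak J$, it says that $A$ preserves the three-dimensional distribution $\mathfrak J\xi$.

In 1991, Berndt \cite{Berndt} classified the curvature-adapted hypersurfaces of $\HH P^n$, and all of them turned out to have constant principal curvatures. In $\HH H^n$ he had to assume that the principal curvatures are constant. Under this assumption he found the horospheres and the tubes around a totally geodesic $\HH H^k$ or $\CC H^n$. To our knowledge, it has remained open whether the assumption is superfluous, and what the classification is without it; see \cite{CR,DDS} for accounts of the subject. In the Cayley hyperbolic plane $\OO H^2$, Murphy \cite{Murphy} obtained classification results under additional hypotheses.

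In this paper we solve the problem in both spaces. Our plan is taken from the work of Dekimpe, Van der Veken and Vrancken \cite{DVV} on minimal $\delta(2)$-ideal Lagrangian submanifolds of $\CC^n$. They combine two vectors of an adapted frame into a map $[E_1+iE_2]$ to a quaternionic projective space and show that it collapses the submanifold to a point or to a surface of a special kind. For $n=3$ they then rebuild the submanifold from that surface and a function on it. Here the two vectors are the position and the normal. Regard $\HH H^n\subset\HH P^n$ as the set of negative lines in $\HH^{1,n}$, represent $p\in M$ by a vector $z$ with $\langle z,z\rangle=-1$, lift $\xi$ horizontally to $z$, and put
\begin{align*}
\psi:M\rightarrow S^{4n-1}\subset\HH P^n:p\mapsto[z+\xi].
\end{align*}
This is the endpoint at infinity of the normal geodesic, a description which also makes sense in $\OO H^2$. We call $\psi$ the \textit{Gauss map}. The sphere at infinity has a canonical distribution $\cH$, of codimension $3$ for $\HH H^n$ and $7$ for $\OO H^2$. In the first case $\cH$ is the maximal quaternionic subbundle of $TS^{4n-1}$. Maps and submanifolds tangent to $\cH$ are called \textit{horizontal}.

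\begin{MTone}
A connected hypersurface $M$ of $\HH H^n$, $n\geq2$, or of $\OO H^2$ is curvature-adapted if and only if one of the following holds.
\begin{itemize}
\item[(1)] $M$ is an open part of a tube around a totally geodesic $\HH H^k$, $0\leq k\leq n-1$, or $\CC H^n$ in $\HH H^n$, or around a point or a totally geodesic $\OO H^1$ or $\HH H^2$ in $\OO H^2$.
\item[(2)] For a suitable unit normal, the Gauss map $\psi$ is horizontal.
\end{itemize}
In case (2), the rank of $\psi$ is at most $n-1$ in $\HH H^n$ and at most $1$ in $\OO H^2$.
\end{MTone}

Horospheres correspond to constant $\psi$. To describe the rest of case (2), let $b_x$ be the Busemann function of a point $x$ at infinity, normalized to vanish at a fixed origin. An immersed horizontal submanifold $L$ and a smooth function $f$ on $L$ determine a family of horospheres $\{b_x+f(x)=0\}$, $x\in L$. We call its envelope the \textit{horotube} $\cT(L,f)$; see Definition \ref{def:horotube}.

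\begin{MTtwoA}
Let $M$ be a hypersurface of $\HH H^n$ or $\OO H^2$ with horizontal Gauss map. On the open dense set where the rank of $\psi$ is locally constant, $M$ is locally an open part of a horotube. Conversely, for every horizontal submanifold $L$ and every smooth function $f$ on $L$, the regular points of $\cT(L,f)$ are dense and form a curvature-adapted hypersurface whose Gauss image is $L$. If $\dim L\geq1$, its mean curvature is not constant on any non-empty open set.
\end{MTtwoA}

So Berndt's assumption cannot be dropped. Nor can it be replaced by completeness.

\begin{MTtwoB}
Let $\tilde M$ be $\HH H^n$, $n\geq 2$, or $\OO H^2$.
\begin{itemize}
\item[(1)] Let $L$ be a closed horizontal submanifold and $f$ a smooth function on $L$. For every sufficiently large constant $t$, the horotube $\cT(L,f+t)$ is a complete, properly immersed, curvature-adapted hypersurface.
\item[(2)] $\tilde M$ is foliated by connected, complete, properly embedded, mutually parallel curvature-adapted hypersurfaces, on each of which one principal curvature takes all values in $[-1,1)$.
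\end{itemize}
\end{MTtwoB}

There are many choices for $L$. Every isotropic submanifold of the contact sphere $\partial\CC H^n\subset\partial\HH H^n$ is horizontal, and so is every Legendrian curve in $\partial\CC H^2\subset\partial\OO H^2$. In particular, the bounds in Main Theorem 1 are attained. In $\HH H^n$, the leaves in (2) are given explicitly by
\begin{align}\label{eq:explicit}
\min_{t\in\R}\left|(1+t^2)z_0-(1-t^2)z_1-2tz_2\right|=\text{constant},\qquad |z_0|^2-|z_1|^2-\dots-|z_n|^2=1.
\end{align}

The method also answers a question in rank two. The Grassmannian $SU(2,m)/S(U(2)U(m))$ has a K\"ahler structure $I$ and a quaternionic K\"ahler structure $\mathfrak J$. Berndt and Suh \cite{BS} studied its hypersurfaces for which $A$ preserves both $\R I\xi$ and $\mathfrak J\xi$. Their list, recalled in Theorem \ref{thm:BS}, consists of tubes, horospheres and one \textit{exceptional case}, whose existence was left undecided. The Gauss map now takes values in the manifold of isotropic planes in $\CC^{2,m}$.

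\begin{MTthree}
Exceptional hypersurfaces of $SU(2,m)/S(U(2)U(m))$, $m\geq2$, exist if and only if $m\geq3$. They are the connected hypersurfaces with $I\xi\perp\mathfrak J\xi$ whose Gauss map, for a suitable unit normal, is horizontal and not constant. On an open dense set they are locally horotubes, and every horizontal submanifold of positive dimension occurs locally as a Gauss image. For $m\geq3$, the Grassmannian is foliated by complete, properly embedded exceptional hypersurfaces.
\end{MTthree}

Several ingredients have predecessors. In real hyperbolic space, the map $\psi$ and its inversion by envelopes of horospheres are due to Epstein \cite{Epstein}. In $\CC H^n$, Ivey and Ryan \cite{IR,Ivey} described the Hopf hypersurfaces with small Hopf principal curvature by Legendrian submanifolds at infinity. Hopf hypersurfaces of $\CC H^n$, including those with Hopf principal curvature $2$, which are the complex counterpart of our case (2), were studied through a Gauss map and twistor spaces by Cho, Kimura and Ortega \cite{CK,CKO}. For quaternionic space forms, identity \eqref{eq:hopf} below and its use to restrict the principal curvatures go back to \cite{Berndt}.

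Section \ref{sec:prelim} fixes a notation that covers all three ambient spaces. In Section \ref{sec:MT1} we compute the differential of $\psi$ and prove Main Theorem 1. Section \ref{sec:MT2} contains the reconstruction from $(L,f)$ and the complete examples. The Grassmannian is treated in Section \ref{sec:MT3}.

\section{Preliminaries}\label{sec:prelim}

This section collects standard material on symmetric spaces of non-compact type, for which we refer to \cite{Eberlein}, and the classification results that we use. Submanifolds are smooth and immersed.

\subsection{Symmetric spaces and points at infinity}
Let $\tilde M=G/K$ be $\HH H^n$ with $n\geq2$, or $\OO H^2$, or $SU(2,m)/S(U(2)U(m))$ with $m\geq2$. Let $o$ be the origin, $\fg=\fk\oplus\fp$ the Cartan decomposition and $\theta$ the Cartan involution. Denote by $B$ the multiple of the Killing form which restricts to the metric on $\fp=T_o\tilde M$, and give $\fg$ the inner product $\langle X,Y\rangle=-B(X,\theta Y)$. The curvature tensor at $o$ is $\tilde R(X,Y)Z=-[[X,Y],Z]$. For curves $g(t)$ in $G$ and $v(t)$ in $\fp$, the covariant derivative along $g(t)o$ is
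\begin{align}\label{eq:connection}
\tilde\nabla_t(g_*v)=g_*\left(v'+[(g^{-1}g')_\fk,v]\right).
\end{align}

Fix a unit vector $H\in\fp$. For the Grassmannian we require $IH\perp\mathfrak JH$; the unit tangent vectors with this property form one $G$-orbit \cite{BS}. We scale the metric so that
\begin{align*}
\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2,\qquad \fg_j=\{Z\;\vert\;[H,Z]=jZ\},\qquad\fg_2\neq0.
\end{align*}
In rank one this means that the sectional curvature ranges over $[-4,-1]$. We write $Z_j$, $Z_\fk$ and $Z_\fp$ for the components of $Z\in\fg$. One has $\theta\fg_j=\fg_{-j}$, and $B(\fg_i,\fg_j)=0$ unless $i+j=0$.

For $k=0,1,2$, let $\fp_k$ and $\fk_k$ be the intersections of $\fg_k+\fg_{-k}$ with $\fp$ and $\fk$. The maps $X\mapsto X_{\pm k}$ are injective on both. The Jacobi operator of $H$ equals $-k^2$ on $\fp_k$. Let $A_0$ be the endomorphism of $\fp$ which equals $k$ on $\fp_k$. Since $A_0Z_\fp=\sum_j|j|(Z_j)_\fp$ and $[H,Z_\fk]=\sum_jj(Z_j)_\fp$, every $Z\in\fg$ satisfies
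\begin{align}\label{eq:A0}
A_0Z_\fp-[H,Z_\fk]=2(Z_{-1})_\fp+4(Z_{-2})_\fp.
\end{align}

Let $x_0$ be the endpoint at infinity of the ray $\exp(tH)o$. Its stabilizer $P$ has Lie algebra $\fg_0\oplus\fg_1\oplus\fg_2$, acts transitively on $\tilde M$, and consists of the elements
\begin{align}\label{eq:P}
g=\exp(U+V)\,l,\qquad U\in\fg_1,\quad V\in\fg_2,\quad\Ad(l)H=H.
\end{align}
The group $K$ acts transitively on $\cF=G/P$, which in rank one is the whole sphere at infinity. The $P$-invariant subspace $\bigoplus_{j\geq-1}\fg_j$ defines the $G$-invariant distribution $\cH$ on $\cF$. We identify $T_{x_0}\cF$ with $\fk_1\oplus\fk_2$, so that $\cH_{x_0}=\fk_1$, and we use the resulting $K$-invariant metric on $\cF$.

The Busemann function $b=b_{x_0}$ is smooth. It is invariant under $\exp(\fg_1\oplus\fg_2)$, and $b\circ g-b$ is constant for $g\in P$. Moreover,
\begin{align*}
(\grad b)(go)=-g_*H\quad(g\in P),\qquad(\Hess b)_o=A_0,\qquad b_{kx_0}(p)=b(k^{-1}p)\quad(k\in K).
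\end{align*}
If $\fa\subset\fp$ is a maximal abelian subspace containing $H$, then $b(\exp(X)o)=-\langle X,H\rangle$ for $X\in\fa$.

Except for the Grassmannian with $m=2$, where $\fg_1=0$, there is a restricted root $\alpha$ of $\fa$ with $\alpha(H)=1$. Let $\fg^\alpha$ be its root space and $H_\alpha\in\fa$ its dual vector. In rank one, $H_\alpha=H$, and $\fg_1=\fg^\alpha$ has dimension $4n-4$ or $8$. For the Grassmannian, $\fg_1=\fg^\alpha\oplus\fg^{\alpha'}$, where $\alpha$ and $\alpha'$ are orthogonal roots of multiplicity $2m-4$. For $E\in\fg^{-\alpha}$ we have $[E,\theta E]=|E|^2H_\alpha$, and the adjoint of $\ad E$ is $-\ad\theta E$. Hence
\begin{align}\label{eq:inj}
|[U,E]|^2=|[U,\theta E]|^2+|\alpha|^2|E|^2|U|^2\geq|\alpha|^2|E|^2|U|^2\qquad\text{for }U\in\fg^\alpha.
\end{align}

\subsection{The Clifford structure in rank one}
Let $\tilde M$ be $\HH H^n$ or $\OO H^2$. Then $\fp_0=\R H$, and $q=\dim\fp_2$ equals $3$ or $7$. Define a skew-symmetric map $\Omega:\fp_1\times\fp_1\rightarrow\fp_2$ by either of the equivalent conditions
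\begin{align*}
\Omega(X,Y)_2=[X_1,Y_1],\qquad\Omega(X,Y)_{-2}=-[X_{-1},Y_{-1}].
\end{align*}
The algebra $\fg_1\oplus\fg_2$ is the quaternionic or octonionic Heisenberg algebra \cite{CDKR}. That is, for a suitable constant $c>0$, the operators $J_\eta$ on $\fp_1$ defined by $\langle J_\eta X,Y\rangle=c\langle\Omega(X,Y),\eta\rangle$ correspond to multiplication by imaginary quaternions on $\HH^{n-1}$, or by imaginary octonions on $\OO$. In particular, the values of $\Omega$ span $\fp_2$, and every orthonormal basis of $\fp_2$ gives anticommuting orthogonal complex structures $J_1,\dots,J_q$ with
\begin{align}\label{eq:product}
J_1J_2\cdots J_q=\pm\mathrm{id}.
\end{align}
For $q=7$ they generate the algebra of all endomorphisms of $\fp_1$.

\subsection{Hypersurfaces and tubes}
We say that a hypersurface $M$ is \textit{of type $H$} if its unit normal $\xi$ lies in the $G$-orbit of $H$. In rank one this is always the case. Locally there is then a map $g:M\rightarrow G$ with $g(p)o=p$ and $g(p)_*H=\xi_p$, and the Gauss map is $\psi=gx_0$. We use $g$ to identify $T_p\tilde M$ with $\fp$. This gives a splitting
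\begin{align*}
TM=\cD_0\oplus\cD_1\oplus\cD_2,
\end{align*}
where the normal Jacobi operator is $-k^2$ and $A_0$ is $k$ on $\cD_k$. Thus $M$ is curvature-adapted if and only if $A=-\tilde\nabla\xi$ preserves each $\cD_k$. In rank one $\cD_0=0$.

The submanifolds $\Sigma$ listed in Main Theorem 1(1) are fixed point sets of involutive isometries. Hence the Jacobi operator of a normal vector preserves $T\Sigma$. Solving the Jacobi equation then shows that the tube of radius $r$ is curvature-adapted, and that for the inward normal its principal curvatures on $\cD_k$, $k=1,2$, belong to $\{k\coth kr,\,k\tanh kr\}$. We need the following converse.

\begin{theorem}[\cite{Berndt}]\label{thm:Berndt}
A connected curvature-adapted hypersurface of $\HH H^n$, $n\geq2$, with constant principal curvatures is an open part of a horosphere or of a tube around a totally geodesic $\HH H^k$, $0\leq k\leq n-1$, or $\CC H^n$.
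\end{theorem}

We also use that a complete totally geodesic submanifold of dimension $8$ in $\OO H^2$ is congruent to $\OO H^1$ or $\HH H^2$. This follows by duality from Wolf's classification \cite{Wolf}.

\section{Proof of Main Theorem 1}\label{sec:MT1}

We first express the differential of the Gauss map through the shape operator. Let $M$ be a hypersurface of type $H$ in any of the three spaces and put $\omega=g^{-1}\de g$. For a tangent vector $X$ we have $\omega(X)_\fp=X$, and \eqref{eq:connection} gives $AX=[H,\omega(X)_\fk]$. Therefore
\begin{align}\label{eq:omega}
(AX)_0=0,\qquad\omega(X)_{\pm k}=\left(X\pm\tfrac1kAX\right)_{\pm k}\quad(k=1,2).
\end{align}

\begin{lemma}\label{lem:gauss}
The kernel of $\de\psi$ is the kernel of $A-A_0$. The map $\psi$ is horizontal if and only if $A=2\,\mathrm{id}$ on $\cD_2$, and in that case $M$ is curvature-adapted.
\end{lemma}

\begin{proof}
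The differential of $\psi=gx_0$ is represented by $\omega_{-1}+\omega_{-2}$, and \eqref{eq:omega} says that $k\,\omega(X)_{-k}=((A_0-A)X)_{-k}$. It also says that the image of $A_0-A$ is orthogonal to $\cD_0$. This proves the first statement. The map $\psi$ is horizontal exactly when $\omega_{-2}=0$, that is, when this image is orthogonal to $\cD_2$ as well. Since $A_0-A$ is self-adjoint, this means that it vanishes on $\cD_2$. It always vanishes on $\cD_0$, so $A$ then preserves all three distributions.
\end{proof}

For the rest of this section, $M$ is a curvature-adapted hypersurface of $\HH H^n$ or $\OO H^2$. Let $X$ and $Y$ be sections of $\cD_1$, and let $W$ be the $\cD_2$-component of their Lie bracket as vector fields. By \eqref{eq:omega}, the forms $\omega_{\pm2}$ vanish on $\cD_1$. The $\fg_{\pm2}$-components of the Maurer--Cartan equation therefore read $\omega(W)_{\pm2}=[\omega(X)_{\pm1},\omega(Y)_{\pm1}]$, or
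\begin{align}\label{eq:bracket}
\left(1\pm\tfrac12A\right)W=\pm\,\Omega\big((1\pm A)X,(1\pm A)Y\big).
\end{align}
At a given point, choose an orthonormal basis $\eta_1,\dots,\eta_q$ of $\cD_2$ with $A\eta_i=2a_i\eta_i$, and put $J_i=J_{\eta_i}$. Let $T_\lambda$ be the $\lambda$-eigenspace of $A$ on $\cD_1$. Taking the inner product of both equations \eqref{eq:bracket} with $\eta_i$ and eliminating $\langle W,\eta_i\rangle$, we obtain
\begin{align}\label{eq:hopf}
\big((a_i+1)(\lambda-1)(\lambda'-1)-(a_i-1)(\lambda+1)(\lambda'+1)\big)\langle J_iX,Y\rangle=0
\end{align}
for all $X\in T_\lambda$ and $Y\in T_{\lambda'}$.

\begin{lemma}\label{lem:algebra}
At each point of $M$, after replacing $\xi$ by $-\xi$ if necessary, one of the following holds.
\begin{itemize}
\item[(a)] $a_1=\dots=a_q=1$.
\item[(b)] There is an $r>0$ such that $\cD_1=T_{\coth r}\oplus T_{\tanh r}$, where one summand may be zero. For each $i$, either $a_i=\coth2r$ and $J_i$ preserves both summands, or $a_i=\tanh2r$ and $J_i$ interchanges them. The second alternative occurs for an even number $d$ of indices, so the first occurs at least once.
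\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma(\lambda)=(\lambda-1)/(\lambda+1)\in\R\cup\{\infty\}$, and note that $\sigma(\lambda)\neq1$. If $a_i\neq\pm1$, then \eqref{eq:hopf} shows that
\begin{align}\label{eq:swap}
J_iT_\lambda\subset T_{\lambda'},\qquad\text{where }\sigma(\lambda')=\sigma(a_i)/\sigma(\lambda).
\end{align}

Suppose first that no $a_i$ equals $\pm1$. As $q$ is odd, the composition of the $q$ maps $s\mapsto\sigma(a_i)/s$ has the form $s\mapsto C/s$, with $C$ real and non-zero. By \eqref{eq:product}, it fixes $\sigma(\lambda)$ whenever $T_\lambda\neq0$. Hence $C>0$ and $\sigma(\lambda)=\pm\sqrt C$ for all such $\lambda$. Now \eqref{eq:swap} gives $\sigma(a_i)=\pm C$, and $J_i$ preserves or interchanges the two possible eigenspaces according to this sign. By \eqref{eq:product}, the number of interchanges is even. So $\sigma(a_i)=C$ for some $i$, and thus $C\neq1$. Write $C=e^{-4r}$. Since $\sigma(\coth r)=e^{-2r}$ and $\sigma(\tanh r)=-e^{-2r}$, we obtain (b), after reversing $\xi$ if $r<0$.

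In the remaining case we may assume that $a_1=1$. Then \eqref{eq:hopf} shows that $J_1$ maps the orthogonal complement of $T_1$ in $\cD_1$ into $T_1$. Hence $2\dim T_1\geq\dim\cD_1$. Suppose that $a_j\neq1$ for some $j$. Then also $2\dim T_{-1}\geq\dim\cD_1$, by the same argument if $a_j=-1$ and by \eqref{eq:swap} otherwise. So $\cD_1=T_1\oplus T_{-1}$, with summands of equal dimension. For an arbitrary index $i$, equation \eqref{eq:hopf} gives $J_iT_1\perp T_1$ if $a_i\neq1$, and $J_iT_{-1}\perp T_{-1}$ if $a_i\neq-1$. In either case $J_i$ interchanges $T_1$ and $T_{-1}$. Since $q$ is odd, this contradicts \eqref{eq:product}. Thus (a) holds.
\end{proof}

\begin{lemma}\label{lem:constant}
If $M$ is connected and (b) holds at one point, then (b) holds everywhere and $r$ is constant.
\end{lemma}

\begin{proof}
Case (b) holds exactly where $\pm2$ are not eigenvalues of $A$ on $\cD_2$, which is an open condition. Let $M'$ be a component of this open set, with the normal for which $r>0$. The two possible eigenvalues on $\cD_k$ lie on different sides of $k$. Their multiplicities are therefore constant on $M'$, so that $r$ and the distributions $T_{\coth r}$ and $T_{\tanh r}$ are smooth.

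Let $\lambda$ be $\coth r$ or $\tanh r$, and let $X$ be a local unit section of $T_\lambda$. Since some $J_i$ preserves $T_\lambda$, its rank is even, and there is a local unit section $Y$ of $T_\lambda$ orthogonal to $X$. We have
\begin{align*}
\langle(\nabla_XA)Y-(\nabla_YA)X,Y\rangle=X(\lambda).
\end{align*}
By the Codazzi equation, the left-hand side is $\pm B([[X,Y],Y],H)$, with brackets taken in $\fg$. This vanishes, because $[[X,Y],Y]$ only has components of odd degree. Hence $\de r$ vanishes on $\cD_1$, and then also on Lie brackets of sections of $\cD_1$. The operators $1+A$ and $1+\frac12A$ are invertible, so by \eqref{eq:bracket} the $\cD_2$-components of these brackets span $\cD_2$. Thus $r$ is constant on $M'$. By continuity of the eigenvalues, $M'$ is closed, and so $M'=M$.
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
The hypersurfaces in (1) and (2) are curvature-adapted by Section \ref{sec:prelim} and Lemma \ref{lem:gauss}. Conversely, let $M$ be connected and curvature-adapted.

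Suppose that (b) holds nowhere. Then (a) singles out a smooth unit normal with $A=2\,\mathrm{id}$ on $\cD_2$, and $\psi$ is horizontal by Lemma \ref{lem:gauss}. Its rank is the dimension of the orthogonal complement $S$ of $T_1$ in $\cD_1$, and $J_iS\perp S$ for all $i$ by \eqref{eq:hopf}. If $q=3$, the spaces $S,J_1S,J_2S,J_3S$ are mutually orthogonal, so $\dim S\leq n-1$. If $q=7$ and $X\in S$ is non-zero, the vectors $J_iX$ span the orthogonal complement of $X$ in $\cD_1$, so $\dim S\leq1$.

Otherwise, (b) holds everywhere with constant $r$. In $\HH H^n$, Theorem \ref{thm:Berndt} gives (1), since a horosphere satisfies (a). In $\OO H^2$, let $\gamma_p(t)=\exp_p(t\xi)$ and consider the focal map $p\mapsto\gamma_p(r)$. In a parallel frame along $\gamma_p$, the Jacobi field determined by $X\in\cD_k$ is
\begin{align*}
X(t)=\cosh(kt)X-\tfrac1k\sinh(kt)AX.
\end{align*}
If $AX=k\coth(kr)X$, then $X(r)=0$. If $AX=k\tanh(kr)X$ and $X\neq0$, then $X(r)\neq0$ and $X'(r)=0$. So the focal map is locally a submersion onto a submanifold $\Sigma$ of dimension $\dim T_{\tanh r}+d$, and the shape operator of $\Sigma$ with respect to $\gamma_p'(r)$ is zero. The map $p\mapsto\gamma_p'(r)$ is an immersion into the unit normal bundle of $\Sigma$, which has the same dimension as $M$, so its image is open. Hence $\Sigma$ is totally geodesic and $M$ is locally a tube of radius $r$ around it. By connectedness, the complete extension of $\Sigma$ is the same for all points of $M$.

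If $d=0$, then $T_{\tanh r}$ is invariant under all $J_i$, so $\dim\Sigma$ is $0$ or $8$. If $d>0$, both summands of $\cD_1$ have dimension $4$. Consider the reflection of $\cD_1$ in $T_{\coth r}$ and the product of the $d$ interchanging operators $J_i$. Both anticommute with these $d$ operators and commute with the other $J_i$, so they agree up to sign. The square of the product is $(-1)^{d(d+1)/2}$, which for $d\in\{2,4,6\}$ forces $d=4$. So $\dim\Sigma=8$ again. Thus $\Sigma$ is a point or an open part of $\OO H^1$ or $\HH H^2$.
\end{proof}

\section{Proof of Main Theorem 2A and Main Theorem 2B}\label{sec:MT2}

We now invert the Gauss map. Unless stated otherwise, $\tilde M$ is any of the three spaces of Section \ref{sec:prelim}.

\begin{definition}\label{def:horotube}
Let $L$ be a horizontal submanifold of $\cF$ and $f$ a smooth function on $L$. Put $\Phi(p,x)=b_x(p)+f(x)$ on $\tilde M\times L$. The \textit{horotube} of $(L,f)$ is the set
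\begin{align*}
\cT(L,f)=\left\{(p,x)\in\tilde M\times L\;\vert\;\Phi(p,x)=0\text{ and }x\text{ is a critical point of }\Phi(p,\cdot)\right\},
\end{align*}
together with the map $\pi(p,x)=p$. A point $(p,x)$ of $\cT(L,f)$ is \textit{regular} if the Hessian $Q$ of $\Phi(p,\cdot)$ at $x$ is non-degenerate.
\end{definition}

The derivatives of $\Phi$ will be obtained from the next lemma.

\begin{lemma}\label{lem:busemann}
Let $Y\in\fg_{-1}\oplus\fg_1$, and let $p=go$ with $g$ as in \eqref{eq:P}. Put $\varphi(t)=b(\exp(-tY)p)$ and $\beta_Y(p)=\varphi'(0)$. Then
\begin{align}
\beta_Y(p)&=-B(U,Y_{-1}),\label{eq:first}\\
(\grad\beta_Y)(p)&=-2g_*\left(\Ad(l^{-1})Y_{-1}\right)_\fp,\label{eq:mixed}\\
\varphi''(0)&=|\Ad(l^{-1})Y_{-1}|^2+\tfrac12B(Y,Y)-\tfrac12B\big([U,Y_{-1}],[U,Y_{-1}]\big).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The element $Z=\Ad(g^{-1})Y$ has components
\begin{align*}
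Z_{-2}=0,\qquad Z_{-1}=\Ad(l^{-1})Y_{-1},\qquad Z_0=-\Ad(l^{-1})[U,Y_{-1}].
\end{align*}
Up to an additive constant, $\varphi(t)=b(\exp(-tZ)o)$. At $t=0$, the curve $\exp(-tZ)o$ has velocity $-Z_\fp$ and, by \eqref{eq:connection}, acceleration $[Z_\fk,Z_\fp]$. Hence $\varphi'(0)=B(Z,H)=-B([U,Y_{-1}],H)$, which is \eqref{eq:first}.

Let $W$ be in the Lie algebra of $P$. Replacing $g$ by $g\exp(sW)$ in the formula $\beta_Y(go)=B(\Ad(g^{-1})Y,H)$ and differentiating at $s=0$ gives
\begin{align*}
\de\beta_Y(g_*W_\fp)=-B([H,W],Z)=-B(W_1,Z_{-1})=-2\langle(Z_{-1})_\fp,W_\fp\rangle.
\end{align*}
The vectors $W_\fp$ fill $\fp$, so \eqref{eq:mixed} follows. Finally, by \eqref{eq:A0},
\begin{align*}
\varphi''(0)=\langle A_0Z_\fp,Z_\fp\rangle-\langle H,[Z_\fk,Z_\fp]\rangle=2\langle(Z_{-1})_\fp,Z_\fp\rangle=|Z_{-1}|^2+B(Z_{-1},Z_1).
\end{align*}
Since $B(Y,Y)=B(Z,Z)=B(Z_0,Z_0)+2B(Z_{-1},Z_1)$, this is \eqref{eq:second}.
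\end{proof}

To study $\cT(L,f)$ over a point of $L$, we move that point to $x_0$ by an element of $K$. Let $Y\in T_{x_0}L\subset\fk_1$. The geodesic of $L$ with initial velocity $Y$ can be written as $\exp(y(t))x_0$, where
\begin{align*}
y(t)=tY+\tfrac12t^2Y'+O(t^3)\in\fk_1\oplus\fk_2.
\end{align*}
The left logarithmic derivative of $\exp(y(t))$ is $Y+tY'+O(t^2)$. As the curve is horizontal, we get $Y'\in\fk_1$. Along the curve, $b_x(p)$ equals $b(\exp(-y(t))p)$, whose first two derivatives at $t=0$ are $\beta_Y(p)$ and $\varphi''(0)+\beta_{Y'}(p)$. Therefore $(go,x_0)$ belongs to $\cT(L,f)$ if and only if
\begin{align}\label{eq:fibre}
b(lo)=-f(x_0)\qquad\text{and}\qquad B(U,Y_{-1})=\de f(Y)\quad\text{for all }Y\in T_{x_0}L,
\end{align}
and in that case
\begin{equation}\label{eq:Q}
\begin{split}
Q(Y,Y)={}&|\Ad(l^{-1})Y_{-1}|^2-\tfrac12|Y|^2-\tfrac12B\big([U,Y_{-1}],[U,Y_{-1}]\big)\\
&-B(U,Y'_{-1})+\Hess f(Y,Y).
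\end{split}
\end{equation}

\subsection{Proof of Main Theorem 2A}
The following two propositions give the two directions of the correspondence.

\begin{proposition}\label{prop:horotube}
The set $\cT(L,f)$ is a manifold of dimension $\dim\tilde M-1$, its projection to $L$ is a submersion, and $\pi$ is an immersion exactly at the regular points. These form a curvature-adapted hypersurface of type $H$, with Gauss map $(p,x)\mapsto x$. At a regular point over $x_0$, the second fundamental form is
\begin{align}\label{eq:shape}
\langle A\,\cdot,\cdot\rangle=\langle A_0\,\cdot,\cdot\rangle-\sum_{i,j}Q^{ij}\,\de\beta_{Y^i}\otimes\de\beta_{Y^j},
\end{align}
where $(Y^i)$ is a basis of $T_{x_0}L$ and $(Q^{ij})$ is the inverse of the matrix $(Q(Y^i,Y^j))$.
\end{proposition}

\begin{proof}
In local coordinates on $L$ with $\partial_i=Y^i$ at $x_0$, the horotube is the zero set of $\Phi$ and the functions $\partial_i\Phi$. At $x_0$, their gradients with respect to $p$ are $\grad b$ and $\grad\beta_{Y^i}$. These are linearly independent by \eqref{eq:mixed}, which gives the first two statements. The kernel of $\de\pi$ consists of the vectors $(0,Y)$ with $Y\in\ker Q$, which gives the third.

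Near a regular point, the equations $\partial_i\Phi=0$ determine $x$ as a smooth function $x(p)$. The hypersurface is then the zero set of $u(p)=\Phi(p,x(p))$, and $(\grad u)(p)=(\grad b_{x(p)})(p)$. So $\xi=-\grad u$ is a unit normal in the orbit of $H$, and it points to $x(p)$. The Gauss map is thus horizontal, and Lemma \ref{lem:gauss} shows that the hypersurface is curvature-adapted. Differentiating $\partial_i\Phi(p,x(p))=0$ gives $\de x^i=-\sum_jQ^{ij}\de\beta_{Y^j}$. Inserting this in $\Hess u=\Hess b+\sum_i\de\beta_{Y^i}\otimes\de x^i$ gives \eqref{eq:shape}.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $M$ be a hypersurface of type $H$ whose Gauss map is horizontal and has constant rank. Then $M$ is locally an open part of the regular set of a horotube.
\end{proposition}

\begin{proof}
After shrinking $M$, the map $\psi$ is a submersion with connected fibres onto a horizontal submanifold $L$. Put $h(p)=b_{\psi(p)}(p)$. At $p$, the gradient of $b_{\psi(p)}$ is $-\xi$, which is normal to $M$. So $\de h(X)$ is the derivative of $x\mapsto b_x(p)$ in the direction $\de\psi(X)$. It follows that $h=-f\circ\psi$ for a smooth function $f$ on $L$, and then that $(p,\psi(p))\in\cT(L,f)$. The map $p\mapsto(p,\psi(p))$ is an immersion between manifolds of the same dimension, and its composition with $\pi$ is the given immersion of $M$.
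\end{proof}

\begin{proof}[Proof of Main Theorem 2A]
In view of the two propositions, it remains to show that the regular points are dense in every fibre of $\cT(L,f)\rightarrow L$, that the fibres are non-empty, and that the mean curvature is nowhere locally constant. If $\dim L=0$, the horotube consists of horospheres, so let $\dim L\geq1$.

In rank one, $(U,V,s)\mapsto\exp(U+V)\exp(sH)o$ is a diffeomorphism onto $\tilde M$, and $b=-s$. By \eqref{eq:fibre}, the fibre over $x_0$ is given by $s=f(x_0)$, with $V$ arbitrary and $U$ in an affine subspace $\mathcal U\subset\fg_1$ of codimension $\dim L$. Since $[\fg_{-1},\fg_{-1}]\neq0$, the distribution $\cH$ has no integral manifold of dimension $\dim\fg_1$. Hence $\dim\mathcal U>0$.

Let $Y\in T_{x_0}L$ be a unit vector, so that $|Y_{-1}|^2=\frac12$. Every $Z\in\fg_0=\R H\oplus\fk_0$ satisfies $-B(Z,Z)=|Z|^2-2B(Z,H)^2$, and $B([U,Y_{-1}],H)=\de f(Y)$ for $U\in\mathcal U$. So \eqref{eq:Q} becomes
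\begin{align*}
Q(Y,Y)=\tfrac12\left(e^{2f}-1\right)+\tfrac12|[U,Y_{-1}]|^2-\de f(Y)^2-B(U,Y'_{-1})+\Hess f(Y,Y).
\end{align*}
The second term is at least $\frac14|U|^2$ by \eqref{eq:inj}. Consequently,
\begin{align}\label{eq:estimate}
Q(Y,Y)\geq\tfrac12e^{2f(x_0)}+\tfrac18|U|^2-C,
\end{align}
where $C$ depends only on bounds for $Y'$, $\de f$ and $\Hess f$ at $x_0$. Thus $\det Q$ is a polynomial on $\mathcal U$ which is positive for large $|U|$, and the regular points are dense in the fibre.

For an orthonormal basis $(Y^i)$, equation \eqref{eq:mixed} gives $\langle\grad\beta_{Y^i},\grad\beta_{Y^j}\rangle=e^{2f}\delta_{ij}$. By \eqref{eq:shape},
\begin{align*}
\tr A=\tr A_0-e^{2f}\tr Q^{-1}.
\end{align*}
By \eqref{eq:estimate}, the rational function $\tr Q^{-1}$ on $\mathcal U$ is positive for large $|U|$ and tends to zero at infinity. It is therefore not constant on any non-empty open subset of $\mathcal U$. Every non-empty open subset of the horotube meets some fibre in a non-empty open set, so the proof is complete.
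\end{proof}

As a by-product, the hypothesis of Theorem \ref{thm:Berndt} can be weakened.

\begin{corollary}
A connected curvature-adapted hypersurface of $\HH H^n$ or $\OO H^2$ with constant mean curvature is an open part of a horosphere or of one of the tubes in Main Theorem 1.
\end{corollary}

\begin{proof}
In case (2) of Main Theorem 1, the maximal rank of $\psi$ is zero by Main Theorem 2A. So $\psi$ has a constant value $x$, and $b_x$ is constant on $M$.
\end{proof}

\subsection{Proof of Main Theorem 2B}
The foliation is obtained by moving a horosphere with a unipotent one-parameter group.

\begin{proposition}\label{prop:foliation}
Assume that $\fg_1\neq0$, and let $E\in\fg^{-\alpha}$ be a unit vector. Then
\begin{align*}
u(p)=\min_{t\in\R}b(\exp(-tE)p)
\end{align*}
is a smooth function on $\tilde M$ with $|\grad u|=1$. Each level set is a connected hypersurface of type $H$ whose Gauss map is horizontal and has rank one. On each level set, one principal curvature takes all values in $[-1,1)$.
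\end{proposition}

\begin{proof}
The curve $x(t)=\exp(tE)x_0$ is regular and horizontal. For fixed $t$, the function $\Phi(p,t)=b(\exp(-tE)p)$ is a Busemann function of $x(t)$. So $\Phi(p,t)=b_{x(t)}(p)+f(t)$ with $f(t)=\Phi(o,t)$, as in Definition \ref{def:horotube}.

We claim that every critical point of $\Phi(p,\cdot)$ is a non-degenerate local minimum. Replacing $p$ by $\exp(-tE)p$, we may assume that the critical point is $t=0$. Then $B(U,E)=0$ by \eqref{eq:first}. Let $U^\alpha$ be the component of $U$ in $\fg^\alpha$. The element $[U^\alpha,E]$ centralizes $\fa$ and has $\fa$-component $B(U,E)H_\alpha=0$, so it lies in $\fk$. The element $[U-U^\alpha,E]$ is zero in rank one. For the Grassmannian it lies in $\fg^{\alpha'-\alpha}$, so it is $B$-orthogonal to itself and to $[U^\alpha,E]$. Since $B(E,E)=0$, formula \eqref{eq:second} gives
\begin{align}\label{eq:positive}
\partial_t^2\Phi(p,0)=|\Ad(l^{-1})E|^2+\tfrac12|[U^\alpha,E]|^2>0,
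\end{align}
as claimed.

The vectors $E$, $\theta E$ and $H_\alpha$ span a copy of $\mathfrak{sl}(2,\R)$. Its Iwasawa decomposition shows that $\exp(-tE)o$ lies in the $\exp(\R\,\theta E)$-orbit of
\begin{align*}
\exp\left(-|\alpha|^{-2}\log(1+ct^2)H_\alpha\right)o
\end{align*}
for a constant $c>0$. Hence $f(t)=|\alpha|^{-2}\log(1+ct^2)$. As $|b_{x(t)}(p)|$ is at most the distance from $p$ to $o$, we see that $\Phi(p,t)\rightarrow\infty$ when $|t|\rightarrow\infty$. Together with the claim, this shows that $\Phi(p,\cdot)$ has exactly one critical point, which is its minimum and depends smoothly on $p$.

It follows that $u$ is smooth with $|\grad u|=1$. The level set $\{u=-s\}$ is the horotube of the curve $x(t)$ and the function $f+s$, and all its points are regular. It is connected, because the gradient flow of $u$ identifies $\tilde M$ with its product with $\R$. Proposition \ref{prop:horotube} gives the statement on the Gauss map.

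Finally, this level set contains the points $\exp(U)\exp(sH)o$ with $U\in\fg^\alpha$ and $B(U,E)=0$. Such $U$ form a non-zero vector space, since $\dim\fg^\alpha\geq2$. At these points $\grad\beta_E$ lies in $\cD_1$ and has squared length $2e^{2s}$, by \eqref{eq:mixed}. By \eqref{eq:shape} and \eqref{eq:positive}, it is a principal direction with principal curvature
\begin{align*}
1-\frac{2e^{2s}}{e^{2s}+\frac12|[U,E]|^2}=\frac{|[U,E]|^2-2e^{2s}}{|[U,E]|^2+2e^{2s}}.
\end{align*}
By \eqref{eq:inj}, this takes every value in $[-1,1)$.
\end{proof}

\begin{proof}[Proof of Main Theorem 2B]
If $L$ is closed, the constant $C$ in \eqref{eq:estimate} can be chosen independently of the point of $L$, since $L$ and $K$ are compact. It does not change when a constant is added to $f$. So for large $t$, all points of $\cT(L,f+t)$ are regular. The horotube is a closed subset of $\tilde M\times L$, so $\pi$ is a proper immersion and the induced metric is complete. Together with Proposition \ref{prop:horotube}, this proves (1).

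Part (2) follows from Proposition \ref{prop:foliation} and Lemma \ref{lem:gauss}, because the level sets of a smooth function with unit gradient on $\tilde M$ are properly embedded, complete and mutually parallel.
\end{proof}

\begin{remark}
In $\HH H^n$, the Busemann functions are $\log|\langle z,v\rangle|$, where $v\in\HH^{1,n}$ is a non-zero null vector. The curve $(1+t^2,1-t^2,2t,0,\dots,0)$ is the orbit of a null vector under a unipotent one-parameter subgroup of $SO(1,2)\subset Sp(1,n)$, whose generator lies in $\fg_{-1}$. For this subgroup, Proposition \ref{prop:foliation} gives the hypersurfaces \eqref{eq:explicit}.
\end{remark}

\section{Proof of Main Theorem 3}\label{sec:MT3}

In this last section, $\tilde M=SU(2,m)/S(U(2)U(m))$. A hypersurface is of type $H$ exactly when $I\xi\perp\mathfrak J\xi$, and in that case
\begin{align}\label{eq:D2}
\cD_2=\R I\xi\oplus\mathfrak J\xi,
\end{align}
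see \cite{BS}. Our metric is half the one used there, so that the principal curvature $\sqrt2$ of \cite{BS} becomes $2$. We quote the part of the main theorem of that paper which we need.

\begin{theorem}[\cite{BS}]\label{thm:BS}
Let $M$ be a connected hypersurface of $SU(2,m)/S(U(2)U(m))$, $m\geq2$, whose shape operator preserves $\R I\xi$ and $\mathfrak J\xi$. Suppose that $M$ is not an open part of
\begin{itemize}
\item[(i)] a tube around a totally geodesic $SU(2,m-1)/S(U(2)U(m-1))$,
\item[(ii)] a tube around a totally geodesic $\HH H^{m/2}$, with $m$ even, or
\item[(iii)] a horosphere whose centre is a singular point at infinity.
\end{itemize}
Then $I\xi\perp\mathfrak J\xi$ and, for a suitable unit normal, $A=2\,\mathrm{id}$ on $\R I\xi\oplus\mathfrak J\xi$.
\end{theorem}

The hypersurfaces which satisfy the hypotheses of this theorem are the ones we call exceptional.

\begin{proof}[Proof of Main Theorem 3]
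Let $M$ be exceptional. By Theorem \ref{thm:BS}, equation \eqref{eq:D2} and Lemma \ref{lem:gauss}, it is of type $H$ and has a horizontal Gauss map. This map is not constant, since otherwise $M$ would be an open part of a horosphere as in (iii). For $m=2$ we have $\cH=0$, so no such hypersurface exists.

Conversely, let $M$ be connected and of type $H$, with a non-constant horizontal Gauss map. Then $A=2\,\mathrm{id}$ on $\cD_2$, so $A$ preserves $\R I\xi$ and $\mathfrak J\xi$. The tubes in (i) are not of type $H$, and the tubes in (ii) have the principal curvatures $2\tanh2r$ and $2\coth2r$ on $\cD_2$, up to sign \cite{BS}. If a horosphere has a positive principal curvature, its normal points to its centre and its Gauss map is constant. Hence $M$ is exceptional. The local description by horotubes is Proposition \ref{prop:converse}.

Now let $m\geq3$. Let $L$ be a horizontal submanifold of positive dimension through $x_0$, and let $f$ be a function on $L$. Fix a solution $U$ of the linear equations in \eqref{eq:fibre}. For $s=f(x_0)+t$, the pair $(\exp(U)\exp(sH)o,x_0)$ belongs to $\cT(L,f+t)$. By \eqref{eq:Q}, the value $Q(Y,Y)$ at this point is the sum of $\frac12e^{2s}|Y|^2$ and a quadratic form which does not depend on $t$. So the point is regular for large $t$. By Proposition \ref{prop:horotube}, a small connected neighbourhood of it is an exceptional hypersurface whose Gauss image is a neighbourhood of $x_0$ in $L$.

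Finally, the level sets in Proposition \ref{prop:foliation} are complete, properly embedded and exceptional, and they foliate $\tilde M$.
\end{proof}

\end{document}
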